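\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbf R}
\def\E{\mathbf E}
\DeclareMathOperator{\Prob}{Prob}

\title{A short proof of the central limit theorem for repeating patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abrams, Babson, Landau, Landau and Pommersheim proved that, for any ``combinatorial'' repeating pattern, the length of the longest subsequence of a random permutation following the pattern is asymptotically normal. We give a short proof, based on the fact that this length is additive under concatenation up to a bounded error. The proof also shows that the limiting variance is positive unless the pattern imposes no condition at all, and that the mean and standard deviation stay within a constant of $\mu n$ and $\sigma\sqrt n$.
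\end{abstract}

\maketitle

\section{Introduction}

The longest increasing subsequence of a random permutation of $n$ letters has about $2\sqrt n$ terms \cite{logan-shepp,vershik-kerov}, and its fluctuations are not Gaussian \cite{b-d-j}. Alternating subsequences behave quite differently. Stanley \cite{stanley} found that the longest one has about $2n/3$ terms, and here the fluctuations are Gaussian; see Widom \cite{widom} and, for probabilistic proofs, Houdr\'e--Restrepo \cite{houdre-restrepo} and Romik \cite{romik}. Stanley asked what happens for other periodic patterns of ups and downs, such as
\[
b_1<b_2<b_3>b_4<b_5<b_6>b_7<\cdots.
\]
Abrams, Babson, Landau, Landau and Pommersheim \cite{abllp} answered this with a central limit theorem for all \emph{combinatorial} patterns. These are the patterns for which any two sequences following the pattern can be joined into a third at the cost of a bounded number of entries. In this paper we give a short proof of their theorem.

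The proof in \cite{abllp} cuts the random sequence at places where the optimization problem splits exactly. To produce such places, it constructs a special permutation from the loops of a directed graph, builds ``patches'' out of that permutation, and uses an exchange argument to route an optimal subsequence through every patch. The number of pieces is random, so it finishes with Anscombe's theorem.

Our approach is to cut at fixed places and accept an error at each cut. Divide the sequence into $q$ blocks of length $m$ and solve the problem in each block separately. The total error may be of order $q$. However, changing one block changes the total error by a bounded amount, so its \emph{standard deviation} is only $O(\sqrt q)$. On the scale $\sqrt{qm}$, the centered length is therefore within $O(1/\sqrt m)$ of a sum of iid random variables, and the classical central limit theorem applies. The same calculation bounds the variance from below. We need no information about the structure of optimal subsequences.

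The probabilistic ideas here have a history. That additivity up to a bounded error leads to Gaussian limits is known for quasimorphisms along random walks on groups. The closest result is that of Bj\"orklund and Hartnick \cite{bjorklund-hartnick}, who use harmonic representatives and a martingale central limit theorem; our condition for positive variance is the analogue of their condition that the quasimorphism not be ``tame.'' Ishitani \cite{ishitani} proved a central limit theorem for subadditive processes, and P\'eneau \cite{peneau} treats almost additive processes through the same kind of total error as ours. Bounding a variance by resampling one variable at a time is the method of Efron--Stein \cite{efron-stein} and Steele \cite{steele}, and martingale differences are a standard route to variance lower bounds and central limit theorems in optimization problems, as in Kesten--Lee \cite{kesten-lee}. Our contribution is to notice that the pattern problem is of this type and to give a direct argument for it. We use none of the results just mentioned, and no lemma of \cite{abllp}.

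\section{Notation}

We adopt the setting of \cite{abllp}. All sequences have distinct real entries, and we form a concatenation $st$ only when its entries are again distinct. The length of $s$ is $|s|$, a \emph{window} is a run of consecutive entries, and $s[i,j]=(s_i,\dots,s_j)$. The \emph{order} of a sequence of length $n$ is the permutation in $S_n$ that lists the ranks of its entries.

\begin{definition}[{\bf Patterns, following, trivial}]\label{def:pattern}
An \emph{$r$-pattern $w$ of length $k$} is a list of nonempty sets $W_1,\dots,W_k\subseteq S_r$, with subscripts read modulo $k$, such that every $\pi\in W_i$ has a \emph{successor}: some $\rho\in W_{i+1}$ whose first $r-1$ entries have the same order as the last $r-1$ entries of $\pi$.

A sequence $s$ \emph{follows} $w$ if $s[i,i+r-1]$ has its order in $W_i$ whenever $1\le i\le |s|-r+1$. We call $w$ \emph{trivial} if $W_i=S_r$ for all $i$.
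\end{definition}

\begin{definition}[{\bf Combinatorial}]\label{def:comb}
The pattern $w$ is \emph{combinatorial} with constant $c$ if, whenever $s$ and $t$ follow $w$, one can make $st$ follow $w$ by deleting at most $c$ entries, chosen from among the last $c$ entries of $s$ and the first $c$ entries of $t$.
\end{definition}

Given $w$, let $L(s)$ be the greatest length of a subsequence of $s$ that follows $w$. This depends only on the order of $s$. Let $X_1,X_2,\dots$ be independent and uniform on $[0,1]$. They are almost surely distinct, and the order of $(X_1,\dots,X_n)$ is uniform on $S_n$. We write
\[
L_n=L(X_1,\dots,X_n),\qquad \mu_n=\E L_n,\qquad \sigma_n=\|L_n-\mu_n\|,
\]
where $\|Z\|=(\E Z^2)^{1/2}$. Finally, $x_+=\max(x,0)$ and $\Phi$ is the standard normal distribution function.

\section{Main results}

A trivial pattern is combinatorial and has $L_n=n$, so it has no fluctuations. Every other combinatorial pattern has a nondegenerate Gaussian limit.

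\begin{theorem}\label{thm:main}
Let $w$ be a nontrivial combinatorial pattern of length $k$ with constant $c$. There are $\mu>0$ and $\sigma>0$ such that, for every $x\in\R$,
\begin{equation}\label{eq:clt}
\lim_{n\to\infty}\Prob\Big(\frac{L_n-\mu n}{\sigma\sqrt n}<x\Big)=\Phi(x).
\end{equation}
Moreover, with $K=2(c+k)$, we have for every $n\ge1$
\begin{equation}\label{eq:moments}
|\mu_n-\mu n|\le K\qquad\text{and}\qquad|\sigma_n-\sigma\sqrt n|\le K.
\end{equation}
\end{theorem}

The limit \eqref{eq:clt} is the main theorem of \cite{abllp}, written in the usual normalization. The statement in the arXiv version of that paper does not mention trivial patterns, but they must be excluded in order to have $\sigma>0$. The bounds \eqref{eq:moments} are a by-product of our proof.

For completeness we recall why the theorem covers Stanley's question; the argument is a variant of one in \cite{abllp}. Write $U=(1\ 2)$ and $D=(2\ 1)$, and let $w$ be a $2$-pattern in which both $U$ and $D$ occur. Then $U\in W_j$ and $D\in W_{j+1}$ for some $1\le j\le k$. Increasing an entry in a position congruent to $j+1$ modulo $k$ preserves the property of following $w$, since the step into that entry can only change to $U$ and the step out of it can only change to $D$.

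Now let $s$ and $t$ follow $w$. If one of them has length at most $k$, delete it. Otherwise let $p\le|s|$ be maximal with $p\equiv j+1 \pmod k$. By the preceding observation, the subsequence
\[
s_1,\dots,s_{p-1},\ \max(s_p,t_{j+1}),\ t_{j+2},\dots,t_{|t|}
\]
of $st$ follows $w$. Hence $w$ is combinatorial with constant $2k$.

\begin{corollary}[\cite{abllp}]
The limit \eqref{eq:clt} holds for every nontrivial $2$-pattern in which both $U$ and $D$ occur.
\end{corollary}

\section{Cutting}

From now on $w$ is a nontrivial combinatorial pattern and $K=2(c+k)$. We prove two deterministic lemmas about $L$ and then one estimate for random blocks.

\subsection{The cost of a cut}

The first lemma is the only place where we use that $w$ is combinatorial. The device of dropping a few entries to restore the phase also appears in the analysis of an algorithm in \cite{abllp}.

\begin{lemma}\label{l:cut}
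For all sequences $s$ and $t$,
\begin{equation}\label{eq:cut}
-c\le L(st)-L(s)-L(t)\le k.
\end{equation}
Consequently, for all sequences $s,b,b',t$,
\begin{equation}\label{eq:swap}
\Big|\big(L(sbt)-L(b)\big)-\big(L(sb't)-L(b')\big)\Big|\le K.
\end{equation}
\end{lemma}

\begin{proof}
For the lower bound, apply Definition \ref{def:comb} to optimal subsequences of $s$ and of $t$.

For the upper bound, write an optimal subsequence of $st$ as $uv$, with $u$ taken from $s$ and $v$ from $t$. Then $u$ follows $w$, so $|u|\le L(s)$. By dropping fewer than $k$ entries from the start of $v$, we can arrange that what remains is either empty or preceded in $uv$ by a multiple of $k$ entries. In both cases it follows $w$, so $|v|\le L(t)+k$.

Two applications of \eqref{eq:cut} show that $L(sbt)-L(b)$ and $L(sb't)-L(b')$ both lie in the interval $L(s)+L(t)+[-2c,2k]$, which has length $K$.
\end{proof}

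\subsection{Good and bad blocks}

The second lemma, which is needed only to show $\sigma>0$, says that the content of a block can matter more than the cost of cutting it out.

\begin{lemma}\label{l:gap}
There are sequences $g$ and $b$ of equal length with $L(g)-L(b)>2K$.
\end{lemma}

\begin{proof}
Since $w$ is nontrivial, there are $j$ and $\pi\in S_r$ with $\pi\notin W_j$. Put $h=rk+1$ and $N=2K+1$. Let $b$ consist of $Nk$ segments of length $h$, each beginning with a window of order $\pi$, and group these segments into $N$ runs of $k$ consecutive segments. A subsequence that keeps an entire run has windows of order $\pi$ starting at positions $p,p+h,\dots,p+(k-1)h$ for some $p$. As $h\equiv1\pmod k$, one of these positions is congruent to $j$, so the subsequence does not follow $w$. Thus a subsequence following $w$ omits an entry from every run, and $L(b)\le|b|-N$.

On the other hand there are sequences of every length that follow $w$. Indeed, start with an element of $W_1$, and repeatedly append a real number chosen so that the order of the new last window is a successor of the order of the previous one. Taking such a sequence $g$ with $|g|=|b|$ gives $L(g)=|b|\ge L(b)+N$.
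\end{proof}

\subsection{Random blocks}

Fix $m\ge1$, cut the random sequence into the blocks $B_i=(X_{(i-1)m+1},\dots,X_{im})$, and put
\[
Y_i=L(B_i)-\mu_m.
\]
The $Y_i$ are iid with mean $0$ and variance $\sigma_m^2$.

\begin{proposition}[Block Proposition]\label{p:block}
For all $m,q\ge1$,
\begin{enumerate}[\rm(a)]
\item $\big\|L_{qm}-\mu_{qm}-(Y_1+\dots+Y_q)\big\|\le K\sqrt q$;
\item $\sigma_{qm}^2\ge q\,\E\big[(|Y_1|-K)_+^2\big]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\E_i$ denote conditional expectation given $B_1,\dots,B_i$, with $\E_0=\E$, and let $\Delta_i=\E_iL_{qm}-\E_{i-1}L_{qm}$. Then $L_{qm}-\mu_{qm}=\Delta_1+\dots+\Delta_q$.

Let $B_i'$ be a copy of $B_i$ independent of all the blocks, and let $L'$ be the value of $L_{qm}$ after $B_i$ is replaced by $B_i'$. Since $\E_iL'=\E_{i-1}L_{qm}$ and $\E_iL(B_i')=\mu_m$, we have
\[
\Delta_i-Y_i=\E_i\Big[\big(L_{qm}-L(B_i)\big)-\big(L'-L(B_i')\big)\Big].
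\]
By \eqref{eq:swap}, therefore, $|\Delta_i-Y_i|\le K$ almost surely.

Both $\Delta_i$ and $Y_i$ are functions of $B_1,\dots,B_i$, and $\E_{i-1}\Delta_i=\E_{i-1}Y_i=0$. Hence the $\Delta_i$ are pairwise orthogonal, and so are the $\Delta_i-Y_i$. It follows that
\[
\Big\|\sum_{i=1}^q(\Delta_i-Y_i)\Big\|^2=\sum_{i=1}^q\|\Delta_i-Y_i\|^2\le qK^2,
\]
which is (a), and that
\[
\sigma_{qm}^2=\sum_{i=1}^q\E\Delta_i^2\ge\sum_{i=1}^q\E\big[(|Y_i|-K)_+^2\big],
\]
which is (b).
\end{proof}

\section{Proof of Main Theorem}

We use two textbook facts. The first is Fekete's lemma: if $a_{m+n}\le a_m+a_n$ for all $m,n\ge1$, then $a_n/n\to\inf_n a_n/n$. The second is the classical central limit theorem: if the $Y_i$ are iid with mean $0$ and finite variance, then $(Y_1+\dots+Y_q)/\sqrt q$ converges in distribution to $\|Y_1\|G$, where $G$ is standard normal.

\medskip
\emph{The mean.} Taking expectations in \eqref{eq:cut} shows that $\mu_n+k$ and $c-\mu_n$ are both subadditive. By Fekete's lemma, $\mu=\lim\mu_n/n$ exists and satisfies
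\[
\frac{\mu_n-c}{n}\le\mu\le\frac{\mu_n+k}{n}\qquad\text{for all }n.
\]
This gives the first bound in \eqref{eq:moments}.

\medskip
\emph{The variance.} Fix $m$, let $q=\lfloor n/m\rfloor$, and put
\[
Z_n=\frac{L_n-\mu_n}{\sqrt n},\qquad T_n=\frac{Y_1+\dots+Y_q}{\sqrt n},\qquad v_n=\|Z_n\|=\frac{\sigma_n}{\sqrt n}.
\]
By \eqref{eq:cut} we have $|L_n-L_{qm}|\le m+K$, a bound independent of $n$. So Proposition \ref{p:block}(a) gives
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\|Z_n-T_n\|\le\frac K{\sqrt m}.
\end{equation}
Since $\|T_n\|=\sigma_m\sqrt{q/n}\to v_m$, it follows that $\limsup_n|v_n-v_m|\le K/\sqrt m$. As $m$ is arbitrary, $(v_n)$ is a Cauchy sequence, and its limit $\sigma$ satisfies
\begin{equation}\label{eq:sigma}
|\sigma-v_m|\le\frac K{\sqrt m}\qquad\text{for all }m.
\end{equation}
This is the second bound in \eqref{eq:moments}.

\medskip
\emph{Positivity.} Take $m=|g|=|b|$, with $g$ and $b$ as in Lemma \ref{l:gap}. The variable $Y_1$ takes each of the values $L(g)-\mu_m$ and $L(b)-\mu_m$ with probability at least $1/m!$. These values differ by more than $2K$, so one of them exceeds $K$ in absolute value. Hence $\delta=\E\big[(|Y_1|-K)_+^2\big]$ is positive. Proposition \ref{p:block}(b) says that $v_{qm}^2\ge\delta/m$ for every $q$, so $\sigma^2\ge\delta/m>0$.

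\medskip
\emph{Normality.} Let $f\colon\R\to\R$ be bounded and $1$-Lipschitz. For fixed $m$, the classical central limit theorem gives $\E f(T_n)\to\E f(v_mG)$. With \eqref{eq:approx} and \eqref{eq:sigma} this yields
\[
\limsup_{n\to\infty}\big|\E f(Z_n)-\E f(\sigma G)\big|\le\frac K{\sqrt m}+|v_m-\sigma|\le\frac{2K}{\sqrt m}.
\]
The left side does not depend on $m$, so it is zero. Bounded Lipschitz functions determine convergence in distribution, so $Z_n$ converges in distribution to $\sigma G$. Replacing $\mu_n$ by $\mu n$ changes $Z_n$ by at most $K/\sqrt n$, and \eqref{eq:clt} follows. Finally $\mu>0$, since otherwise $L_n-\mu n$ would never be negative, contradicting \eqref{eq:clt} at $x=0$. \qed

\section{Further questions}

By \eqref{eq:moments}, enumerating the permutations of $n$ letters determines $\mu$ to within $K/n$ and $\sigma$ to within $K/\sqrt n$. The problem of finding these constants exactly, raised in \cite{abllp}, is not addressed by our argument. Neither is the sharp rate of convergence, which that paper also asks about.

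\begin{question}
Is the error in \eqref{eq:clt} of order $n^{-1/2}$, uniformly in $x$?
\end{question}

We never used the location of the entries deleted in Definition \ref{def:comb}. Theorem \ref{thm:main} therefore holds for every nontrivial pattern that satisfies $L(st)\ge L(s)+L(t)-c$ for all $s$ and $t$.

\begin{question}
Must a pattern satisfying this inequality be combinatorial, possibly with a larger constant?
\end{question}

\end{document}
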